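\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\RHOM}{\mathbf{R}\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dif}{\partial}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
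\newcommand{\Ud}{\dot{\mathcal{U}}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\lra}{\longrightarrow}

\title{The categorified quantum Frobenius map\\ via the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Qi's categorification of the quantum Frobenius map for $\sltwo$, by regarding the $p$-differential as part of a restricted $\sltwo$-action.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Lusztig's quantum Frobenius map \cite[Chapter 35]{Lus} sends a quantum group at a root of unity onto a form of the classical enveloping algebra. For $\sltwo$ at a root of prime order $p$, its domain was categorified by Elias and Qi \cite{EQ2}, who put a $p$-differential $\dif$ on the thick calculus $\Ud$ of Khovanov, Lauda, Mackaay and Sto\v{s}i\'c \cite{KLMS}.

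Qi \cite{Qi2} then categorified the map itself. His functor $\Theta$ replaces each strand in Lauda's $2$-category \cite{Lau} by a strand of thickness $p$. His main theorem says that $\Theta$ identifies the derived category of Lauda's $2$-category, taken with zero differential, with a full subcategory of $\D(\Ud,\dif)$, and that restriction along $\Theta$ lifts the Frobenius map. The proof rests on a series of separate computations: the slash cohomology of symmetric polynomials and their rank-one modules, Littlewood--Richardson arguments for Grassmannians and bubbles, formality of thick nilHecke algebras, and the differentials of the maps in Sto\v{s}i\'c's formula.

The aim of this paper is a shorter proof, valid for every prime. Elias and Qi \cite{EQ3} later observed that $\dif=\sum x_i^2\,d/dx_i$ has a companion $\zz=\sum d/dx_i$ on $\Ud$, and that the two generate an action of $\sltwo$. For this action, symmetric polynomials are exterior powers of a sum of Steinberg modules. This one fact yields all the cohomology we need. We use no result of \cite{Qi2}, and we do not compute the differentials of the maps in Sto\v{s}i\'c's formula.

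Section \ref{sec-sym} contains the two tools. The first is a formality criterion (Proposition \ref{prop-formal}): if all morphism spaces are sums of trivial and projective modules, then the derived category is that of the cohomology. Some such step is needed because $\Theta$ respects the defining relations only up to homotopy, and so does not by itself define a functor on modules. The second tool is the exterior power computation (Lemma \ref{lem-St}). In Section \ref{sec-thick} we state the facts about $\Ud$ that we use, and read off the module structure of some morphism spaces. Section \ref{sec-Frob} proves Qi's theorem (Theorem \ref{thm-main}).

Several ideas are borrowed. The functor $\Theta$, and the plan of checking Rouquier's relations with the help of Sto\v{s}i\'c's formula, are from \cite{Qi2}. For $\dif$ alone, the conclusions of Section \ref{sec-St} are known \cite{EQ1,EQ2,ElQ,Qi2}. Steinberg and tilting modules also appear in recent work on $p$-DG link homology \cite{QRSW}. For $p=2$ the formality criterion is essentially the $dd^c$-argument of \cite{DGMS}. Our proof for general $p$ adapts the use of twistor families by Kaledin and Lehn \cite{Kal,KaL}, together with d\'ecalage \cite[Chapter 8]{BO}.

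\section{Symmetric polynomials with two \texorpdfstring{$p$}{p}-differentials}\label{sec-sym}

\paragraph{Conventions.} We work over a field $\Bbbk$ of characteristic $p>0$. Everything is $\Z$-graded, and $\HOM$ denotes morphisms of all degrees. Grading shifts are suppressed when the maps determine them. A $p$-complex is a module over $\Bbbk[\dif]/(\dif^p)$ with $\deg\dif=2$; it is acyclic when it is free.

For a $p$-DG category $\A$ we write $\D(\A)$ for the derived category and $\D^c(\A)$ for its compact objects; see \cite{Qi1} for the general theory. We identify an object $X$ with the module $\HOM(-,X)$. The shifts of these modules are compact generators, and $\RHOM(X,N)=N(X)$. The proofs for left modules are the same. For a $p$-DG $2$-category, composition of $1$-morphisms extends to derived categories by derived induction along the composition functor.

\subsection{Pure modules and formality}

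\paragraph{Pure modules.} Let $\uu$ be the restricted enveloping algebra of $\sltwo$, with standard triple $(\dif,\hh,-\zz)$ of degrees $(2,0,-2)$. Thus
\[
[\zz,\dif]=\hh,\qquad [\hh,\dif]=2\dif,\qquad [\hh,\zz]=-2\zz,\qquad \dif^p=\zz^p=0,\qquad \hh^p=\hh .
\]
Since $\uu$ is a finite-dimensional Hopf algebra, its projective modules are injective and form a tensor ideal. They are free over both $\Bbbk[\dif]/(\dif^p)$ and $\Bbbk[\zz]/(\zz^p)$. The \emph{stable category} is the quotient of the category of $\uu$-modules by the maps that factor through projectives.

\begin{defn}
A vector in a $\uu$-module $M$ is \emph{invariant} if $\dif$ and $\zz$ kill it. It is \emph{negligible} if, in addition, the corresponding map $\Bbbk\to M$ factors through a projective. We write $\underline M$ for the invariants modulo the negligible vectors. We call $M$ \emph{trivial} if all its vectors are invariant, and \emph{pure} if $M=T\oplus P$ with $T$ trivial and $P$ projective.
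\end{defn}

A negligible vector lies in both $\dif^{p-1}M$ and $\zz^{p-1}M$. For a pure module $M=T\oplus P$ we therefore have
\begin{equation}\label{eq-pure}
T\;\cong\;\underline M\;\cong\;\ker\dif/\operatorname{im}\dif^{p-1}\;\cong\;\ker\zz/\operatorname{im}\zz^{p-1},
\end{equation}
and this space is the whole slash cohomology of $M$ for either differential. A tensor product of pure modules is pure, with $\underline{M\otimes N}=\underline M\otimes\underline N$.

If $T$ is trivial and $T\to M$ is a stable isomorphism, then $M$ is pure with $\underline M=T$. Indeed, no nonzero endomorphism of $T$ factors through a projective, so a stable inverse is an honest retraction. Its kernel is stably zero, hence projective.

\paragraph{Formality.} Let $\A$ be a graded $2$-category whose spaces of $2$-morphisms are $\uu$-modules, with $\sltwo$ acting by derivations for both compositions. Replacing each of these spaces $M$ by $\underline M$ gives a $2$-category $\underline\A$. Composing with a $2$-morphism of $\underline\A$ gives a well-defined stable map between the $\HOM$ modules of $\A$.

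\begin{prop}\label{prop-formal}
Suppose that every $\HOM_\A(X,Y)$ is pure. Then there is a triangulated equivalence $\D(\underline\A,0)\simeq\D(\A,\dif)$ which commutes with tensoring by $p$-complexes and with composition of $1$-morphisms. It sends each $1$-morphism $X$ to $X$, and the class of each invariant $2$-morphism $f$ to $f$.
\end{prop}

\begin{proof}
We join $\dif$ to $\zz$ by a projective line of differentials.

\emph{Step 1: the two charts.} Let $w$ be a variable of degree two, and put
\[
\dif_w=\dif+w\hh+w^2\zz .
\]
As a $2\times2$ matrix this element has square zero, so $\dif_w^p=0$ in $\uu[w]$. Each $\uu$-module $M$ gives three $p$-complexes with differential $\dif_w$:
\[
M_+=M[w],\qquad M_0=M[w^{\pm1}],\qquad
M_-=\{m\in M_0\mid \dif_w^jm\in M[w^{-1}]\text{ for all }j\ge0\}.
\]
For a trivial module $T$ these are $T[w]$, $T[w^{\pm1}]$ and $T[w^{-1}]$, with zero differential.

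For a projective module all three are acyclic. By additivity it suffices to check this for $M=\uu$. The elements $\dif_w,\hh,\zz$ form a basis of $\sltwo$ over $\Bbbk[w]$. By the PBW theorem $\uu[w]$ is free over $\Bbbk[w][\dif_w]/(\dif_w^p)$, which settles $\uu_+$ and $\uu_0$. Now put $d=w^{-2}\dif_w$. The elements $d,\hh,\dif$ form a basis over $\Bbbk[w^{-1}]$, so $\uu[w^{-1}]$ is free over $\Bbbk[w^{-1}][d]/(d^p)$. For a free generator $g$, an element $\sum_{i<p}c_id^ig$ lies in $\uu_-$ exactly when $c_i\in w^{-2(p-1-i)}\Bbbk[w^{-1}]$ for all $i$. Hence $\uu_-$ is free over $\Bbbk[w^{-1}][\dif_w]/(\dif_w^p)$ on the elements $w^{2-2p}g$.

\emph{Step 2: the two poles.} By the Leibniz rule, these constructions turn $\A$ into $p$-DG $2$-categories $\A_+\subset\A_0\supset\A_-$. Taking constant terms gives strict $p$-DG $2$-functors
\begin{equation}\label{eq-poles}
\A_+\lra(\A,\dif),\qquad \A_-\lra(\underline\A,0).
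\end{equation}
The first is clear. For the second, let $M=T\oplus P$ be a morphism space and let $m\in M_-$ have constant term $m_0$. The coefficient of $w^2$ in $\dif_wm$ is $\zz m_0$, so $\zz m_0=0$. We send $m$ to the class of $m_0$ in $\ker\zz/\operatorname{im}\zz^{p-1}=\underline M$. This respects both compositions. It kills $P_-$, and hence the image of $\dif_w$.

\emph{Step 3: gluing.} Consider diagrams $N=(N_+\to N_0\leftarrow N_-)$, where $N_i$ is a $p$-DG module over $\A_i$ and the arrows are maps of $p$-DG modules over $\A_\pm$. These diagrams are the modules over a $p$-DG category $\mathcal B$ with three objects $X_+,X_0,X_-$ for each $1$-morphism $X$ of $\A$. The representable diagrams are
\[
X_+=(X\to X\leftarrow0),\qquad X_0=(0\to X\leftarrow0),\qquad X_-=(0\to X\leftarrow X).
\]
The diagram $\widetilde X=(X\to X\leftarrow X)$ fits into an exact sequence
$0\to X_0\to X_+\oplus X_-\to\widetilde X\to0$. So $\widetilde X$ is compact in $\D(\mathcal B)$, and for $M=\HOM_\A(X,Y)=T\oplus P$ there is a distinguished triangle
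\[
\RHOM(\widetilde X,\widetilde Y)\lra M_+\oplus M_-\lra M_0\lra .
\]
By Step 1, the second arrow is $T[w]\oplus T[w^{-1}]\to T[w^{\pm1}]$ up to acyclic summands. This map is split surjective with kernel $T$. Hence $\RHOM(\widetilde X,\widetilde Y)\cong T$, where $t\in T$ acts as $t$ on all three components.

Let $\mathcal T\subset\D(\mathcal B)$ be the localizing subcategory generated by the shifts of the $\widetilde X$. Derived induction of $N_\pm$ along \eqref{eq-poles} defines functors
\[
\D(\underline\A,0)\xleftarrow{\ L_-\ }\mathcal T\xrightarrow{\ L_+\ }\D(\A,\dif).
\]
Both commute with direct sums and with tensoring by $p$-complexes. They send $\widetilde X$ to $X$ and $t$ to $t$. Thus they match up compact generators and, by \eqref{eq-pure}, induce isomorphisms on $\RHOM$ between these. By d\'evissage \cite[Section 4.2]{Kel}, both are equivalences.

Finally, diagrams can be composed componentwise. Every diagram has a resolution with cofibrant components, because the representable diagrams have such components, and on these resolutions composition and $L_\pm$ need not be derived. The composite of $\widetilde X$ and $\widetilde Y$ is $\widetilde{XY}$, so $\mathcal T$ is closed under composition. The $L_\pm$ respect composition because \eqref{eq-poles} are $2$-functors. The required equivalence is $L_+L_-^{-1}$.
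\end{proof}

Both $L_\pm$ are given by $p$-DG functors on cofibrant diagrams. The equivalence therefore respects the $p$-DG enhancements; in particular it preserves the $p$-complexes $\RHOM$.

\subsection{Symmetric polynomials and the Steinberg module}\label{sec-St}

Let $\sym_a=\Bbbk[x_1,\dots,x_a]^{S_a}$, with $\deg x_i=2$. It is a $\uu$-module with $\dif=\sum x_i^2\,d/dx_i$ and $\zz=\sum d/dx_i$. Let $\mathcal S_a$ be the same space with the same $\zz$, but with $\dif$ replaced by $\dif+ae_1$, where $e_1=\sum x_i$. Note that $\mathcal S_a=\sym_a$ when $p\mid a$.

We write $\pi_\lambda$ for Schur polynomials and $P(a,b)$ for the set of partitions in an $a\times b$ box, which is empty if $b<0$. As in \cite{ElQ}, a partition is \emph{$p$-Lima} if it arises from another partition by enlarging each box to a $p\times p$ square. Put
\[
y=(x_1\cdots x_p)^p\in\sym_p,\qquad
V_k=\operatorname{span}\{\pi_\alpha\mid\alpha\in P(p,kp-p)\}\subset\sym_p\quad(k\geq 0).
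\]

\begin{lem}\label{lem-St}
\leavevmode
\begin{itemize}
\item[(i)] If $p\nmid a$, then $\mathcal S_a$ is projective.
\item[(ii)] If $p\mid a$, then $\sym_a$ is pure. The $p$-Lima Schur polynomials are invariant, and the others span a projective submodule. In particular $\underline{\sym_p}=\Bbbk[y]$.
\item[(iii)] $V_k$ is the direct sum of the trivial module $\langle1,y,\dots,y^{k-1}\rangle$ and a projective module $V_k'$ spanned by its remaining Schur polynomials.
\end{itemize}
\end{lem}

\begin{proof}
On $\mathcal S_1=\Bbbk[x]$ we have $\dif x^m=(m+1)x^{m+1}$ and $\zz x^m=mx^{m-1}$. So $\mathcal S_1$ is the direct sum of the blocks $\St_m=\langle x^{pm},\dots,x^{pm+p-1}\rangle$ for $m\ge0$. Each block is the simple $p$-dimensional Steinberg module, which is projective \cite[II.10.2]{Jan}.

The Vandermonde determinant $\Delta$ satisfies $\dif\Delta=(a-1)e_1\Delta$ and $\zz\Delta=0$. Multiplication by $\Delta$ is therefore an isomorphism of $\uu$-modules
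\[
\mathcal S_a\;\cong\;{\textstyle\bigwedge^a}\mathcal S_1\;=\bigoplus_{i_0+i_1+\dots=a}\ \bigotimes_m{\textstyle\bigwedge^{i_m}}\St_m,
\qquad \pi_\lambda\mapsto x^{\lambda_1+a-1}\wedge\dots\wedge x^{\lambda_a}.
\]
For $0<i<p$, the module $\bigwedge^i\St_m$ is a summand of $\St_m^{\otimes i}$, so it is projective. For $i=0$ or $p$ it is trivial of dimension one. Hence a summand above is projective unless every $i_m$ is $0$ or $p$. In that case $p\mid a$, and the summand is the line spanned by a $p$-Lima Schur polynomial. This proves (i) and (ii). For (iii), note that $V_k=\bigwedge^p(\St_0\oplus\dots\oplus\St_{k-1})$.
\end{proof}

Let $\sym=\Bbbk[h_1,h_2,\dots]$ be the ring of symmetric functions, with the derivations
\begin{equation}\label{eq-h}
\dif h_r=(r+1)h_{r+1}-h_1h_r,\qquad \zz h_r=(r-1)h_{r-1}.
\end{equation}

\begin{cor}\label{cor-sym}
The module $\sym$ is pure, and $\underline{\sym}$ is the polynomial ring on the elements $\pi_{((pl)^p)}=\det(h_{pl-i+j})_{1\le i,j\le p}$ for $l\ge1$.
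\end{cor}

\begin{proof}
When $p\mid a$, the complete symmetric polynomials in $\sym_a$ satisfy \eqref{eq-h}. So the action on a given Schur function can be computed in any such $\sym_a$ with $a$ large. The map $\sym_a\to\sym_{a+p}$, $\pi_\lambda\mapsto\pi_\lambda$, moves each block up by one and wedges with $\bigwedge^p\St_0$. It is a split embedding of $\uu$-modules, and $\sym$ is the union of these modules. Thus $\sym$ is pure, and the $p$-Lima Schur functions form a basis of $\underline\sym$. This space has the graded dimension of a polynomial ring on generators of degrees $2p^2l$.

It remains to prove algebraic independence. By \eqref{eq-h}, the ideal $J=(h_r\mid p\nmid r)$ contains the image of $\dif$, hence all negligible vectors. Modulo $J$ the matrices above are diagonal. Their determinants become the elements $h_{pl}^p$, which are algebraically independent in $\sym/J$.
\end{proof}

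\section{Thick calculus and its \texorpdfstring{$\sltwo$}{sl(2)}-action}\label{sec-thick}

\subsection{Recollections}

\paragraph{Thin calculus.} The $2$-category $\U$ has objects $n\in\Z$ and generating $1$-morphisms $\E\one_n\colon n\to n+2$ and $\F\one_n\colon n\to n-2$. Its generating $2$-morphisms are
\[
x\colon\E\to\E,\qquad\tau\colon\E\E\to\E\E,\qquad\eta\colon\one_n\to\E\F\one_n,\qquad\varepsilon\colon\F\E\one_n\to\one_n,
\]
of degrees $2$, $-2$, $1-n$ and $1+n$. Let $\sigma=(\varepsilon\E\F)(\F\tau\F)(\F\E\eta)\colon\F\E\to\E\F$ be the sideways crossing. Subscripts indicate strands, counted from the left. The relations are as follows.
\begin{itemize}
\item[(R1)] $x_1\tau-\tau x_2=1=\tau x_1-x_2\tau$, $\tau^2=0$, and $\tau$ satisfies the braid relation.
\item[(R2)] $\eta$ and $\varepsilon$ are the unit and counit of an adjunction.
\item[(R3)] The following maps are invertible:
\begin{align*}
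(\sigma,\eta,x\eta,\dots,x^{n-1}\eta)&\colon\F\E\one_n\oplus\one_n^{\oplus n}\to\E\F\one_n&&(n\ge0),\\
(\sigma,\varepsilon,\varepsilon x,\dots,\varepsilon x^{|n|-1})&\colon\F\E\one_n\to\E\F\one_n\oplus\one_n^{\oplus|n|}&&(n\le0).
\end{align*}
\end{itemize}
This is Rouquier's presentation \cite{Rou}. By Brundan's theorem \cite{Bru} it defines Lauda's $2$-category \cite{Lau}. In particular there is a second adjunction, with unit $\eta'\colon\one_n\to\F\E\one_n$ and counit $\varepsilon'\colon\E\F\one_n\to\one_n$.

\paragraph{Thick calculus.} Let $\delta_a=x_1^{a-1}x_2^{a-2}\cdots x_{a-1}$, and let $D_a$ be the product of crossings for the longest element of $S_a$. The divided power $\E^{(a)}$ is a shift of the image of the idempotent $\delta_aD_a$ on $\E^a$, and $\F^{(a)}$ is its rotation. The $1$-morphisms of $\Ud$ are sums of shifts of words in the divided powers. A strand of thickness $a$ can be labelled by $\sym_a$. There are splitters $s$ and mergers $m$, as well as thick cups and caps $\eta,\varepsilon,\eta',\varepsilon'$ that make $\E^{(a)}$ and $\F^{(a)}$ biadjoint up to shift.

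We use four facts from \cite{Lau} and \cite[Sections 2, 4, 5]{KLMS}. None of them involves a differential.

\begin{itemize}
\item[(T1)] \emph{Bubbles.} Orient circles clockwise if $n\ge0$ and counterclockwise if $n<0$. Then $\END(\one_n)=\sym$ as an algebra, where $h_r$ is the thin circle with $|n|-1+r$ dots. The circle of thickness $a$ labelled by the Schur polynomial with parts $\alpha_i+|n|-a$ equals $\pm\det(h_{\alpha_i-i+j})_{1\le i,j\le a}$.

\item[(T2)] \emph{Upward strands.} For $c\geq 1$, the iterated splitter is $s=\delta_c^{\otimes a}D_{ac}$, and it freely generates
\[
\HOM\big(\E^{(ac)}\one_n,(\E^{(c)})^a\one_n\big)=(\sym_c^{\otimes a}\otimes\sym)\,s.
\]
The thick crossing $\tau=sm$ on $\E^{(c)}\E^{(c)}$ has square zero and satisfies the braid relation. The product of thick crossings for the longest element of $S_a$ is the iterated merger followed by the iterated splitter.

The space $\END(\E^{(c)}\E^{(c)}\one_n)$ is free over $\sym_{2c}\otimes\sym$ on the elements $(\pi_\lambda)_1\tau(\pi_\mu)_2$ with $\lambda,\mu\in P(c,c)$. Writing $\hat\lambda$ for the transposed complement of $\lambda$, we have
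\begin{equation}\label{eq-dual}
\sum_{\lambda\in P(c,c)}(-1)^{|\hat\lambda|}(\pi_\lambda)_1\,\tau\,(\pi_{\hat\lambda})_2
=1=
\sum_{\lambda\in P(c,c)}(-1)^{|\hat\lambda|}(\pi_{\hat\lambda})_2\,\tau\,(\pi_\lambda)_1 .
\end{equation}

\item[(T3)] \emph{Squares} (\cite[(5.73)]{KLMS} and its reflection). Let $n\in\Z$ and $a-b=a'-b'$. For nonnegative $i,j,c,d$ with $(a,b)=(c+i,d+i)$ and $(a',b')=(c+j,d+j)$, let $Q$ be the composite
\begin{multline*}
\E^{(a')}\F^{(b')}\one_n\xrightarrow{\,s\otimes s\,}\E^{(c)}\E^{(j)}\F^{(j)}\F^{(d)}\one_n\xrightarrow{\,\varepsilon'\,}\E^{(c)}\F^{(d)}\one_n\\
\xrightarrow{\,\eta\,}\E^{(c)}\E^{(i)}\F^{(i)}\F^{(d)}\one_n\xrightarrow{\,m\otimes m\,}\E^{(a)}\F^{(b)}\one_n .
\end{multline*}
Its diagram is a square made of a cup, a cap and two vertical edges. Labelling the four edges and placing bubbles on the right gives a bijection
\[
\bigoplus_Q\sym_i\otimes\sym_j\otimes\sym_c\otimes\sym_d\otimes\sym\;\cong\;\HOM\big(\E^{(a')}\F^{(b')}\one_n,\E^{(a)}\F^{(b)}\one_n\big).
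\]

\item[(T4)] \emph{Sto\v{s}i\'c's formula.} For $n\ge0$, the map
\[
\big(\sigma,(\pi_\alpha\eta)_\alpha\big)\colon\F^{(p)}\E^{(p)}\one_n\oplus\bigoplus_{\alpha\in P(p,n-p)}\one_n\lra\E^{(p)}\F^{(p)}\one_n
\]
is a split injection. Its complement is a finite sum of shifts of the $\F^{(j)}\E^{(j)}\one_n$ with $0<j<p$. These lift canonical basis elements, and there are no morphisms of negative degree between them. Reflection in a horizontal axis gives the corresponding statement for $n\le0$, with $\E$ and $\F$ interchanged and with the split surjection $(\sigma,(\varepsilon\pi_\alpha)_\alpha)$.
\end{itemize}

\paragraph{The two differentials.} The differential of \cite{EQ2} acts on labels as in Section \ref{sec-St}. Consider a vertex whose left and right legs have thicknesses $a$ and $b$, and let $e_1^L,e_1^R$ denote the label $e_1$ on these legs. Then
\begin{equation}\label{eq-vertices}
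\begin{aligned}
&\text{upward:}&\dif s&=-b\,e_1^L\,s,&\qquad\dif m&=-a\,m\,e_1^R,\\
&\text{downward:}&\dif s&=-a\,e_1^R\,s,&\dif m&=-b\,m\,e_1^L.
\end{aligned}
\end{equation}
For cups and caps of thickness $a$ with outer weight $n$,
\begin{equation}\label{eq-cups}
\dif\eta=(a-n)e_1\eta,\qquad\dif\varepsilon=(a+n)\varepsilon e_1,\qquad
\dif\eta'=a(e_1+\beta)\eta',\qquad\dif\varepsilon'=a\varepsilon'(e_1-\beta).
\end{equation}
The second row of \eqref{eq-vertices} follows from the first by rotating with $\eta$ and $\varepsilon$. In \eqref{eq-cups}, $\beta$ is the clockwise bubble of degree two in the outer region, so $\beta=h_1$ for $n\ge0$ and $\beta=-h_1$ for $n<0$. Moving $\beta$ across a strand changes it by $\pm2e_1$.

By \cite[Theorem 1.1]{EQ3}, $\dif$ extends to an action of $\sltwo$ on $\Ud$ by derivations. Here $\hh$ is the degree operator, while $\zz$ acts on labels by $\sum d/dx_i$ and kills all splitters, mergers, cups and caps. The derivation $\zz^p$ vanishes on generators, so all morphism spaces are $\uu$-modules.

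\subsection{Some pure morphism spaces}

Suppose that $p\mid n$. Applying \eqref{eq-cups} and the Leibniz rule to a dotted circle gives \eqref{eq-h}, so $\END(\one_n)=\sym$ as a $\uu$-module. Moreover, splitters, mergers, cups and caps are invariant whenever their thicknesses and weights are divisible by $p$.

\begin{lem}\label{lem-square}
Suppose that $p$ divides $n$ and $a-b=a'-b'$. Then the module
\[
\HOM\big(\E^{(a')}\F^{(b')}\one_n,\E^{(a)}\F^{(b)}\one_n\big)
\]
is projective if $a\not\equiv a'\pmod p$, and pure if $a\equiv a'\equiv0\pmod p$.
\end{lem}

\begin{proof}
Let $Q$ be a square as in (T3). Then $\zz Q=0$. The interior of $Q$ has weight $n-2d$, so \eqref{eq-vertices} and \eqref{eq-cups} give
\[
\dif Q=\big((i-n+2d-c-d)\,e_1^{\rm cup}+j\,e_1^{\rm cap}+j\ell\big)Q=\big(i\,e_1^{\rm cup}+j\,e_1^{\rm cap}+j\ell\big)Q
\]
for some $\ell\in\sym_c\otimes\sym_d\otimes\sym$ of degree two. Thus the summand indexed by $Q$ is a $\uu$-submodule isomorphic to $\mathcal S_i\otimes\mathcal S_j\otimes M$, where $M$ is $\sym_c\otimes\sym_d\otimes\sym$ with $\dif$ replaced by $\dif+j\ell$.

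By Lemma \ref{lem-St}, this summand is projective unless $p$ divides both $i$ and $j$. Since $i-j=a-a'$, the first claim follows. If $p$ divides $i$, $j$ and $a$, then it also divides $c$ and $d$, and $j\ell=0$. In that case all five tensor factors are pure.
\end{proof}

From now on we write $\bE=\E^{(p)}$ and $\bF=\F^{(p)}$.

\begin{cor}\label{cor-nine}
If $p\mid n$, all morphism spaces between $\one_n$, $\bE\bF\one_n$ and $\bF\bE\one_n$ are pure.
\end{cor}

\begin{proof}
Bending strands with the invariant cups and caps identifies each of these modules with $\END(\one)$, $\END(\bE)$, $\END(\bE\bF)$ or $\END(\bE\bE)$ at some weight divisible by $p$. Lemma \ref{lem-square} covers the first three. The last is $V_2\otimes V_2\otimes\sym_{2p}\otimes\sym$ by (T2), because $\tau$ is invariant.
\end{proof}

\section{Thickening and quantum Frobenius}\label{sec-Frob}

\subsection{The thickening functor}

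Let $\sU$ be a copy of $\U$ with all degrees multiplied by $p^2$, and denote its generating $1$-morphisms by $\sE,\sF$. The following definition is Qi's \cite{Qi2}.

\begin{defn}
The \emph{thickening} $\Theta$ sends $n$ to $np$, $\sE$ to $\bE$ and $\sF$ to $\bF$. It sends the dot $x$ to the label $y$, and $\tau,\eta,\varepsilon$ to their namesakes of thickness $p$.
\end{defn}

These four images are invariant, and they have the same degrees as the generators of $\sU$.

\begin{prop}\label{prop-relations}
Thickening defines a $2$-functor $\Theta\colon\sU\to\underline\Ud$.
\end{prop}

\begin{proof}
Relation (R2), the braid relation and $\tau^2=0$ hold already in $\Ud$. In the first sum of \eqref{eq-dual} with $c=p$, the terms $\lambda=(p^p)$ and $\lambda=\emptyset$ add up to $y_1\tau-\tau y_2$. The other terms lie in the projective submodule $V_2'\otimes V_2'$ of $\END(\bE\bE)$. Hence the invariant vector $1-(y_1\tau-\tau y_2)$ is negligible. The second sum gives the other dot relation in the same way.

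Now consider (R3) at a weight $k\ge0$, and put $n=kp$. We must invert
\[
\Phi=(\sigma,\eta,y\eta,\dots,y^{k-1}\eta)\colon\bF\bE\one_n\oplus\one_n^{\oplus k}\lra\bE\bF\one_n
\]
in $\underline\Ud$. By \eqref{eq-pure} we are free to test this with $\zz$ in place of $\dif$. From (T4) we get an exact sequence of $\uu$-modules, natural in the $1$-morphism $W$:
\[
0\to\HOM(W,\bF\bE\one_n)\oplus\big(V_k\otimes\HOM(W,\one_n)\big)\to\HOM(W,\bE\bF\one_n)\to K(W)\to0 .
\]
As a graded functor, $K$ is a finite sum of shifts of the $\HOM(-,B_j)$, where $B_j=\F^{(j)}\E^{(j)}\one_n$ and $0<j<p$. The operator $\zz$ lowers degrees, and there are no maps of negative degree between the $B_j$. So $\zz$ takes each free generator of $K$ into the subfunctor generated by those of smaller degree. Therefore $K(W)$ has a finite $\zz$-stable filtration whose subquotients are shifts of the $(\HOM(W,B_j),\zz)$.

On $\HOM(W,B_j)$, the label $e_1/j$ on $\E^{(j)}$ defines an operator $\xi$ with $[\zz,\xi]=1$. Hence
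\[
\sum_{i=0}^{p-1}\zz^i\,\xi^{p-1}\,\zz^{p-1-i}=(\operatorname{ad}\zz)^{p-1}(\xi^{p-1})=(p-1)!=-1,
\]
so $\HOM(W,B_j)$ is $\zz$-acyclic. The same then holds for $K(W)$. Since $V_k'\otimes\HOM(W,\one_n)$ is projective, $\HOM(W,\Phi)$ is a quasi-isomorphism for $\zz$.

Take $W$ to be $\one_n$, $\bF\bE\one_n$ or $\bE\bF\one_n$. Then the source and target of $\HOM(W,\Phi)$ are pure by Corollary \ref{cor-nine}. By \eqref{eq-pure}, $\Phi$ induces a bijection on $\underline{\HOM}(W,-)$. Yoneda's lemma now shows that $\Phi$ is invertible. For $k\le0$, apply the same argument to $\HOM(-,W)$, using the reflected form of (T4).
\end{proof}

\paragraph{Divided powers.} Put $y^\delta=y_1^{a-1}\cdots y_{a-1}$, so that $y^\delta\delta_p^{\otimes a}=\delta_{ap}$. By (T2),
\[
\Theta(\delta_aD_a)=y^\delta s\,m=\delta_{ap}D_{ap}.
\]
The image of this idempotent is $\E^{(ap)}$, and the inclusion $y^\delta s$ and the projection $m$ are invariant. Taking adjoints gives the same statement for $\F$. So $\Theta$ extends to divided powers, with
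\begin{equation}\label{eq-divided}
\Theta(\sE^{(a)}\one_n)\cong\E^{(ap)}\one_{np},\qquad\Theta(\sF^{(a)}\one_n)\cong\F^{(ap)}\one_{np}.
\end{equation}

\begin{prop}\label{prop-ff}
For all $1$-morphisms $X,Y$ of $\sU$, the module $\HOM(\Theta X,\Theta Y)$ is pure, and $\Theta$ maps $\HOM_\sU(X,Y)$ isomorphically onto $\underline{\HOM}(\Theta X,\Theta Y)$.
\end{prop}

\begin{proof}
Regard $\HOM_\sU(X,Y)$ as a trivial module. The claim is that
\[
\Theta_{X,Y}\colon\HOM_\sU(X,Y)\lra\HOM(\Theta X,\Theta Y)
\]
is a stable isomorphism. Since $\Theta$ is a $2$-functor, this property is preserved by shifts, sums, retracts, and moving a letter between $X$ and $Y$ by adjunction.

We may therefore take $X=\one_n$. Relation (R3) lets us move each $\sF$ to the right of each $\sE$, so
\begin{equation}\label{eq-straighten}
\text{every word in $\sE,\sF$ is a retract of a sum of shifts of words $\sE^a\sF^b$.}
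\end{equation}
We may thus take $Y=\sE^a\sF^a\one_n$, and by adjunction $X=Y=\sE^a$. As $\sE^a$ is a sum of shifts of $\sE^{(a)}$, we are left with $X=\sE^{(a)}\one_n$ and $Y=\sE^a\one_n$ for arbitrary $n$. By (T2) and \eqref{eq-divided}, the map is then
\[
\Bbbk[x]^{\otimes a}\otimes\END_\sU(\one_n)\lra\sym_p^{\otimes a}\otimes\sym .
\]
On each of the first $a$ factors it is $x\mapsto y$, a stable isomorphism by Lemma \ref{lem-St}.

For the last factor, note that $\Theta(\eta')$ and $\Theta(\varepsilon')$ are scalar multiples of the thick cup and cap, since these span the lowest degree parts of their morphism spaces. The scalars are nonzero, because the two maps form an adjunction and $\underline\END(\bE)\ne0$. So the generator $h_l$ of $\END_\sU(\one_n)$ goes to a nonzero multiple of the circle of thickness $p$ labelled by $y^{|n|-1+l}$. By (T1) this circle is $\pm\pi_{((pl)^p)}$. Corollary \ref{cor-sym} finishes the proof.
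\end{proof}

\subsection{Categorification of quantum Frobenius}

Let $\dot U_v$ be Lusztig's idempotented form of quantum $\sltwo$ over $\Z[v^{\pm1}]$. It is free on the elements $E^{(a)}F^{(b)}1_n$ with $a,b\ge0$ and $n\in\Z$. Put
\[
\mathbb O_p=\Z[q^{\pm1}]/(1+q^2+\dots+q^{2p-2}).
\]
Let $\dot U_{\mathbb O_p}$ and $\dot U_\rho$ be the base changes of $\dot U_v$ to $\mathbb O_p$ along $v\mapsto q$ and $v\mapsto q^{p^2}$ respectively. Here $q^{p^2}=q^p$ for odd $p$, and $q^{p^2}=1$ for $p=2$. The quantum Frobenius map is the algebra homomorphism
\begin{equation}\label{eq-Fr}
\mathrm{Fr}\colon\dot U_{\mathbb O_p}\to\dot U_\rho,\qquad
E^{(a)}F^{(b)}1_n\mapsto
\begin{cases}E^{(a/p)}F^{(b/p)}1_{n/p}&\text{if $p$ divides $a$, $b$ and $n$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The main theorem of Elias and Qi \cite[Section 6]{EQ2} identifies $K_0(\D^c(\Ud,\dif))$ with $\dot U_{\mathbb O_p}$, so that $[\E^{(a)}\F^{(b)}\one_n]=E^{(a)}F^{(b)}1_n$. They show that the decompositions of products of divided powers become $p$-DG filtrations. Consequently the shifts of the $\E^{(a)}\F^{(b)}\one_n$ generate $\D^c(\Ud,\dif)$ under cones and summands. These facts enter only in part (ii) below.

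Let $\mathcal C$ be the full sub-$2$-category of $\Ud$ on the weights in $p\Z$ and the words in $\bE,\bF$. Let $\D_{(p)}(\Ud,\dif)$ be the localizing subcategory of $\D(\Ud,\dif)$ generated by the shifts of these words.

\begin{thm}[Qi \cite{Qi2}]\label{thm-main}
\leavevmode
\begin{itemize}
\item[(i)] Thickening extends to an equivalence of enhanced $p$-DG derived categories
\[
\Theta^*\colon\D(\sU,0)\xrightarrow{\ \sim\ }\D_{(p)}(\Ud,\dif),
\]
compatible with composition of $1$-morphisms.
\item[(ii)] Restriction along $\Theta$ gives a functor $\Theta_*\colon\D^c(\Ud,\dif)\to\D^c(\sU,0)$. The Grothendieck group of its target is $\dot U_\rho$, and $\Theta_*$ induces the quantum Frobenius map.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Propositions \ref{prop-relations} and \ref{prop-ff}, the morphism spaces of $\mathcal C$ are pure and $\Theta$ is an isomorphism $\sU\cong\underline{\mathcal C}$. Proposition \ref{prop-formal} extends it to an equivalence $\D(\sU,0)\simeq\D(\mathcal C,\dif)$. Derived induction along the full inclusion $\mathcal C\subset\Ud$ is fully faithful, respects composition, and has image $\D_{(p)}(\Ud,\dif)$. Let $\Theta^*$ be the composite.

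(ii) Let $\Theta_*$ be the right adjoint of $\Theta^*\colon\D(\sU,0)\to\D(\Ud,\dif)$, that is, restriction to $\mathcal C$ followed by the inverse of the equivalence above. Then $\Theta_*\Theta^*\cong\mathrm{Id}$ and $(\Theta_*N)(X)\cong N(\Theta X)$. So $\Theta_*$ is restriction along $\Theta$.

For $B=\E^{(a)}\F^{(b)}\one_n$ we claim that
\begin{equation}\label{eq-res}
\Theta_*B\cong
\begin{cases}\sE^{(a/p)}\sF^{(b/p)}\one_{n/p}&\text{if $p$ divides $a$, $b$ and $n$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The first case follows from \eqref{eq-divided}. In the second case we must show that $\HOM(\Theta X,B)$ is acyclic for every word $X$. This space is zero unless $\Theta X$ and $B$ have the same source and target. That forces $p\mid n$ and $p\mid a-b$, and hence $p\nmid a$. By \eqref{eq-straighten} we may take $X$ of the form $\sE^{(a')}\sF^{(b')}$, so that $\Theta X\cong\E^{(a'p)}\F^{(b'p)}\one_n$. Lemma \ref{lem-square} then shows that $\HOM(\Theta X,B)$ is projective. This proves \eqref{eq-res}. As the objects $B$ generate $\D^c(\Ud,\dif)$, the functor $\Theta_*$ preserves compactness.

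Lauda's isomorphism between $\dot U_v$ and the split Grothendieck ring of $\Ud$ \cite{Lau} gives an algebra map $\dot U_\rho\to K_0(\D^c(\sU,0))$ sending $E^{(a)}F^{(b)}1_n$ to $[\sE^{(a)}\sF^{(b)}\one_n]$. This map is injective, because $\Theta^*$ takes these classes to distinct basis vectors of $\dot U_{\mathbb O_p}$. It is surjective by \eqref{eq-res}, because $\Theta_*\Theta^*\cong\mathrm{Id}$ makes $\Theta_*$ surjective on $K_0$. Comparing \eqref{eq-res} with \eqref{eq-Fr} gives $[\Theta_*]=\mathrm{Fr}$.
\end{proof}

\begin{rem}
By \eqref{eq-divided}, $\Theta^*$ sends $\sE^{(a)}\sF^{(b)}\one_n$ to $\E^{(ap)}\F^{(bp)}\one_{np}$, and similarly for the opposite order. The inequalities $n\le b-a$ and $n\ge b-a$ are unchanged under scaling by $p$. This recovers the compatibility of $\Theta$ with canonical bases found in \cite{Qi2}.
\end{rem}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{QRSW}

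\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bru]{Bru} J.~Brundan, On the definition of Kac--Moody 2-category, \emph{Math. Ann.} 364 (2016). arXiv:1501.00350.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, Real homotopy theory of K\"ahler manifolds, \emph{Invent. Math.} 29 (1975).

\bibitem[EQ1]{EQ1} B.~Elias and Y.~Qi, An approach to categorification of some small quantum groups II, \emph{Adv. Math.} 288 (2016). arXiv:1302.5478.

\bibitem[EQ2]{EQ2} B.~Elias and Y.~Qi, A categorification of quantum $\mathfrak{sl}(2)$ at prime roots of unity, \emph{Adv. Math.} 299 (2016). arXiv:1503.05114.

\bibitem[EQ3]{EQ3} B.~Elias and Y.~Qi, Actions of $\mathfrak{sl}_2$ on algebras appearing in categorification, \emph{Quantum Topol.} 14 (2023). arXiv:2103.00048.

\bibitem[ElQ]{ElQ} A.~P.~Ellis and Y.~Qi, The differential graded odd nilHecke algebra, \emph{Comm. Math. Phys.} 344 (2016). arXiv:1504.01712.

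\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[Kal]{Kal} D.~Kaledin, Some remarks on formality in families, \emph{Mosc. Math. J.} 7 (2007). arXiv:math/0509699.

\bibitem[KaLe]{KaL} D.~Kaledin and M.~Lehn, Local structure of hyperk\"ahler singularities in O'Grady's examples, \emph{Mosc. Math. J.} 7 (2007).

\bibitem[Kel]{Kel} B.~Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).

\bibitem[KLMS]{KLMS} M.~Khovanov, A.~D.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c, Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$, \emph{Mem. Amer. Math. Soc.} 219 (2012). arXiv:1006.2866.

\bibitem[Lau]{Lau} A.~D.~Lauda, A categorification of quantum $\mathfrak{sl}(2)$, \emph{Adv. Math.} 225 (2010). arXiv:0803.3652.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

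\bibitem[Qi1]{Qi1} Y.~Qi, Hopfological algebra, \emph{Compos. Math.} 150 (2014). arXiv:1205.1814.

\bibitem[Qi2]{Qi2} Y.~Qi, A categorification of a quantum Frobenius map, arXiv:1607.02117.

\bibitem[QRSW]{QRSW} Y.~Qi, L.-H.~Robert, J.~Sussan and E.~Wagner, Colored Khovanov homology theories at prime roots of unity, arXiv:2610.01122.

\bibitem[Rou]{Rou} R.~Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\end{thebibliography}

\end{document}
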